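\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{definition}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
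\newcommand{\calX}{\mathcal{X}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakY}{\mathfrak{Y}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\Ainf}{\mathrm{A}_{\mathrm{inf}}}
\newcommand{\Bdr}{\mathrm{B}_{\mathrm{dR}}^+}
\newcommand{\BBdrp}{\mathbb{B}_{\mathrm{dR}}^+}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\et}{{\mathrm{\acute{e}t}}}
\newcommand{\eh}{{\mathrm{\acute{e}h}}}
\newcommand{\pe}{{\mathrm{pro\acute{e}t}}}
\newcommand{\ol}{\overline}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title{Torsion-freeness of the infinitesimal cohomology of rigid analytic spaces}
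\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the infinitesimal cohomology over $\Bdr$ of any rigid space, over any complete algebraically closed $p$-adic field, is torsion-free. It embeds into pro-\'etale cohomology, and we find the optimal bound for the cokernel. Along the way we extend the Hyodo--Kato isomorphism and the semistable comparison to all such fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $X_0$ be a smooth proper variety over a finite extension $K_0$ of $\QQ_p$. The de Rham comparison theorem exhibits $\rmH^i_{\dR}(X_0)\otimes_{K_0}\Bdr$ as a lattice in the geometric \'etale cohomology of $X_0$ tensored with $\rmB_{\dR}$.

Now let $K$ be a complete algebraically closed extension of $\QQ_p$. The surjection $\Bdr\to K=\Bdr/\xi$ has no continuous ring-theoretic section, so this lattice cannot be formed by extension of scalars. Bhatt--Morrow--Scholze \cite[Section 13]{BMS} constructed a replacement for smooth rigid spaces over $K$. Guo \cite{Guo21} identified it with the cohomology $R\Gamma_{\inf}(X/\Sigma)$ of an infinitesimal site over $\Bdr$, which makes sense for every rigid space $X$. His main theorem over $\Bdr$, \cite[Theorem 1.2.7]{Guo21}, says that this complex deforms the infinitesimal cohomology $R\Gamma_{\inf}(X/K)$ and satisfies \'eh-hyperdescent. Its last two parts carry hypotheses on $X$. Part (v) compares it with pro-\'etale cohomology after inverting $\xi$, when $X$ is quasi-compact and quasi-separated. Part (vi) says that each $\rmH^i_{\inf}(X/\Sigma)$ is finite free, when $X$ is proper.

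Finiteness already fails for the closed unit disc, whose de Rham cohomology is infinite-dimensional and non-Hausdorff. One can still ask whether $\rmH^i_{\inf}(X/\Sigma)$ is torsion-free, or equivalently whether every class over $K$ lifts to $\Bdr$. There are three earlier approaches to this question.
\begin{enumerate}[(1)]
\item For proper $X$ one can use finiteness. The proof in \cite{BMS} for smooth $X$ spreads $X$ out over a discretely valued field. The proof in \cite[Theorem 7.3.5]{Guo21} counts dimensions, starting from the freeness of $\rmH^i(X_\pe,\BBdrp)$. See also \cite{Wu22}.

\item Suppose $K$ is the completed algebraic closure of a discretely valued field. Then Colmez--Nizio{\l} \cite[Theorem 1.3]{CN21} descend the $\Bdr$-cohomology of smooth spaces to an unramified field, by a Hyodo--Kato isomorphism. Bosco \cite{Bos23} extends this to singular paracompact spaces, and proves the semistable comparison for the proper ones. These constructions use semistable models that come from discretely valued subfields. They do not cover spherically complete fields, nor fields with value group larger than $\QQ$, which already occur as geometric points of the unit disc.

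\item For overconvergent cohomology one can use motives. Le Bras--Vezzani \cite{LBV21} attach vector bundles on the Fargues--Fontaine curve to compact motives over any $K$, and recover the theory of \cite{BMS} for smooth proper spaces. Binda--Gallauer--Vezzani \cite{BGV23} construct an overconvergent Hyodo--Kato theory from a description of motives over fields with value group $\QQ$. The infinitesimal cohomology is not of this type, since it distinguishes the closed disc from a point.
\end{enumerate}
In this article we answer the question with no hypothesis on $X$ or on $K$.

\subsection{Main results}

Let $k$ be the residue field of $K$, let $\Gamma\subset\RR$ be its value group, and put $F=W(k)[1/p]$. We fix a section $k\to\calO_{K^\flat}$ of the reduction map and a homomorphic section $\Gamma\to K^{\flat\times}$ of the valuation. The first makes $\Bdr$ an $F$-algebra. A \emph{rigid space} is any adic space locally of finite type.

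\begin{theorem}\label{main1}
Let $K$ be any complete algebraically closed extension of $\QQ_p$, and let $X$ be any rigid space over $K$.
\begin{enumerate}[label=\upshape{(\roman*)}]
\item \emph{Constancy (Theorem \ref{constancy}):} There is an $F[[\xi]]$-linear isomorphism
\[
R\Gamma_{\inf}(X/\Sigma)\simeq R\Gamma_{\inf}(X/K)[[\xi]]:=\prod_{j\geq0}R\Gamma_{\inf}(X/K)\cdot\xi^j,
\]
which is functorial in $X$ and reduces to the identity modulo $\xi$.

\item \emph{Torsion-freeness (Theorem \ref{constancy}):} Each $\rmH^i_{\inf}(X/\Sigma)$ is the $\xi$-adic completion of a free $\Bdr$-module, and $\rmH^i_{\inf}(X/\Sigma)/\xi=\rmH^i_{\inf}(X/K)$. In particular it is torsion-free, and it is finite free whenever $\rmH^i_{\inf}(X/K)$ is finite-dimensional.

\item \emph{Pro-\'etale comparison (Theorem \ref{proet}):} The period map
\[
\per\colon\rmH^i_{\inf}(X/\Sigma)\longrightarrow\rmH^i(X_\pe,\BBdrp)
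\]
is injective, and its cokernel is killed by $\xi^{\min(i,\dim X)}$. This exponent is optimal in every dimension $d$ and every degree $i\leq2d$ (Example \ref{optimal}).
\end{enumerate}
\end{theorem}

In toric coordinates, $\per$ is the map of \cite[Section 13]{BMS} that is used in \cite{Guo21}. We construct it again in Section \ref{sec proet}, because we also need it away from the point $\xi=0$ of the Fargues--Fontaine curve.

\begin{remark}[Where torsion does occur]
The target in (iii) may have torsion. For $X=\mathbb{A}^1$ we have $\rmH^0(X_\pe,\BBdrp)=\Bdr$, which does not surject onto $\calO(X)$, so $\rmH^1(X_\pe,\BBdrp)[\xi]\neq0$. Part (ii) also fails for general crystals in vector bundles. The connection $d+\xi\dlog x$ on $\GG_m$ sends $x^n$ to $(n+\xi)x^n\dlog x$, and its $\rmH^1$ is $\Bdr/\xi$.
\end{remark}

\begin{remark}[Functoriality]
The isomorphism in (i) is an isomorphism of functors. Hence (i) and (ii) also hold for simplicial rigid spaces and for relative cohomology. The isomorphism depends on a continuous $F$-linear section of $\Bdr\to K$, and we do not claim that it respects products or filtrations.
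\end{remark}

We deduce Theorem \ref{main1} from a Hyodo--Kato theory over $K$. Write $\rmB_e=\Bdr/\xi^e$ and $\Sigma_e=\Spa(\rmB_e)$. Let $\rmB_{[1,\infty)}$ be the ring of functions on the locus $0<|[p^\flat]|\leq|p|$ in $\Spa(\Ainf)$. It contains Fontaine's period $t$, has a Frobenius $\varphi$, and maps to $\Bdr$.

\begin{theorem}\label{main2}
Let $K$ be as above. To a rigid space $X$ over $K$ and a Banach space $V$ over $F$ one can attach a complex $R\Gamma_{\HK}(X;V)$, functorial in $X$ and $F$-linearly functorial in $V$. Writing $\rmH^i_{\HK}(X)=\rmH^i_{\HK}(X;F)$, it has the following properties.
\begin{enumerate}[label=\upshape{(\roman*)}]
\item \emph{Hyodo--Kato isomorphism (Theorem \ref{HK}):} There are natural $\rmB_e$-linear isomorphisms
\[
R\Gamma_{\HK}(X;\rmB_e)\simeq R\Gamma_{\inf}(X/\Sigma_e),\qquad e\geq1,
\]
compatible as $e$ varies.

\item \emph{Frobenius and monodromy (Proposition \ref{frob}):} The space $\rmH^i_{\HK}(X)$ carries a semilinear bijection $\varphi$, and commuting operators $N_\lambda$ for $\lambda\in\Hom(\Gamma,\QQ)$, with $N_\lambda\varphi=p\varphi N_\lambda$.

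\item \emph{Finiteness (Proposition \ref{finite}):} If $X$ is proper, then $\rmH^i_{\HK}(X)$ is finite-dimensional and
\[
\rmH^i_{\HK}(X)\otimes_F\Bdr\simeq\rmH^i_{\inf}(X/\Sigma).
\]

\item \emph{Semistable comparison (Theorem \ref{semistable}):} If $X$ is proper, there is a natural $\varphi$-equivariant map
\[
\rmH^i_{\HK}(X)\otimes_F\rmB_{[1,\infty)}\longrightarrow\rmH^i_\et(X,\QQ_p)\otimes_{\QQ_p}\rmB_{[1,\infty)}.
\]
It is an isomorphism after inverting $t$, and its base change to $\Bdr$ is $\per$.
\end{enumerate}
\end{theorem}

No logarithmic period appears in (iv), because the section of the valuation fixes a branch of the logarithm.

\begin{remark}[Earlier results]
For the fields and spaces in (2) above, a theory with these properties is due to Colmez--Nizio{\l} and Bosco. In that range Theorem \ref{main1} can also be deduced from their work, by the formal arguments of Subsections \ref{sub torsion} and \ref{sub global}. The new content is the removal of the restrictions on $K$ and $X$. We do not use their results, and we do not compare the two Hyodo--Kato theories.
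\end{remark}

\begin{remark}[Origin of the methods]
Adjoining a formal logarithm to an absolute de Rham complex is an idea of Kim--Hain \cite{KH04}. Ertl--Yamada \cite{EY19} obtain the overconvergent Hyodo--Kato map over a discretely valued field by specializing that logarithm, building on the computations with tubes of Gro{\ss}e-Kl\"onne \cite{GK05}. We use one logarithm for each generator of a finitely generated subgroup of $\Gamma$, and let the subgroup grow. Functoriality comes from using all possible coordinates, as in \cite{BMS}. Sheafifying from semistable models is Beilinson's method, used for rigid spaces in \cite{CN21,Bos23}.
\end{remark}

\subsection{Summary of sections}

In Section \ref{sec family} we write a semistable affinoid over $K$ as a fiber of a family over a punctured polydisc, with the family defined over $F$. The main point is Proposition \ref{fiber}: once logarithms are adjoined, the total space has the same de Rham cohomology as any of its fibers. In Section \ref{sec HK} we make this family functorial, and prove parts (i)--(iii) of Theorem \ref{main2} and the torsion-freeness. In Section \ref{sec proet} we define the period map by integration over simplices, and prove the two comparison statements.

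\section{De Rham cohomology of a semistable family}\label{sec family}

This section contains the local geometry on which the rest of the article depends.

\subsection{Notation and period rings}\label{sub notation}

We normalize the valuation by $v(p)=1$, and write $\frakm$ for the maximal ideal of $\calO_K$. Put $W=W(k)$, with Frobenius $\sigma$. The two sections fixed in the introduction exist: a maximal subfield of $\calO_{K^\flat}$ maps isomorphically onto $k$, and $\calO_{K^\flat}^\times$ is divisible. We denote the second one by $\gamma\mapsto\pi_\gamma^\flat$, so that $\pi_\gamma=(\pi_\gamma^\flat)^\sharp\in K$ has valuation $\gamma$.

Fix $\epsilon=(1,\zeta_p,\ldots)$, and put $\mu=[\epsilon]-1$, $\xi=\mu/\varphi^{-1}(\mu)$ and $t=\log[\epsilon]$. For an integer $b\geq1$ let
\[
\rmB_{[1,b]}=\Ainf\bigl[\,[\pi_1^\flat]/p,\ p^b/[\pi_1^\flat]\,\bigr]^\wedge_p[1/p].
\]
Then $\rmB_{[1,\infty)}=\varprojlim_b\rmB_{[1,b]}$, and there are maps $\rmB_{[1,b]}\to\rmB_e$ and $\varphi\colon\rmB_{[1,pb]}\to\rmB_{[1,b]}$. By a \emph{period algebra} $V$ we mean one of the Banach $F$-algebras $\rmB_{[1,b]}$ and $\rmB_e$. These are strongly noetherian (for $\rmB_{[1,b]}$, see \cite{Ked16}). Let $V_0\subset V$ be the ring of definition generated topologically by $\Ainf$ and the two fractions above, with $b=1$ if $V=\rmB_e$.

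For $\gamma>0$, the element $[\pi_\gamma^\flat]$ is a topologically nilpotent unit of $V$. Since $\xi\in(p,[\pi_1^\flat])$, and $\mu/\xi$ is topologically nilpotent in $\Ainf$, we have
\begin{equation}\label{small t}
\xi\in pV_0,\qquad t\in\mu V_0^\times,\qquad t/p\in V_0\text{ is topologically nilpotent}.
\end{equation}
In particular $[\epsilon^a]=\exp(at)\equiv1\bmod pV_0$ for $a\in\ZZ_p$.

As $F$ is discretely valued, every Banach $F$-space $V$ has an orthonormal basis for an equivalent norm. For a Fr\'echet space $M$, the completed tensor product $M\hot V$ over $F$ is then the space of families in $M$, indexed by this basis, that tend to zero.

For a function $f$ on an adic space over $F$, we define $v(f)$ at a point by passing to its rank one generization. This gives a continuous map to $\RR\cup\{\infty\}$. We use Berthelot's generic fibers of formal schemes over $W$. The generic fiber of the completion along a closed subset of the special fiber is the tube of that subset \cite[Section 7]{dJ95}. A rigid space over $F$ is \emph{quasi-Stein} if it is an increasing union of affinoids, each a Weierstrass domain in the next. Such a space, and its product with a strongly noetherian affinoid, has no higher coherent cohomology.

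\subsection{Standard affinoids}

\begin{definition}\label{standard}
An affinoid $X=\Spa(A)$ over $K$ is \emph{standard} if $A=R[1/p]$ for a $p$-complete ring $R$ that admits a $p$-completely \'etale map, called a \emph{chart},
\[
\calO_K\langle z_0,\ldots,z_m,z_{m+1}^{\pm1},\ldots,z_d^{\pm1}\rangle/(z_0\cdots z_m-\pi_\gamma)\longrightarrow R,\qquad 0\leq m\leq d,\quad\gamma>0,
\]
with the following properties. The $k$-algebra $\ol R=R/\frakm R$ is generated by units, $\ol R/(z_i)$ is a domain for each $i\leq m$, and $\ol R/(z_0,\ldots,z_m)\neq0$.
\end{definition}

Since $\ol R$ is reduced, we have $R=A^\circ$. So $R$ and $\ol R$ are functorial in $A$. The chart is not part of the data, and morphisms of standard affinoids are arbitrary morphisms over $K$.

Recall that the \'eh topology of \cite{Guo19} is generated by \'etale coverings, universal homeomorphisms and coverings attached to blowups.

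\begin{lemma}\label{basis}
Every rigid space over $K$ has an \'eh-covering by standard affinoids.
\end{lemma}
\begin{proof}
By resolution of singularities we may assume the space is smooth \cite[Section 2]{Guo19}. By Temkin's theorem \cite[Corollary 3.3.2]{Tem17}, it is then covered in the \'etale topology by generic fibers of formal schemes that are \'etale over $\calO_K\langle z_0,\ldots,z_d\rangle/(z_0\cdots z_m-\varpi)$, with $0\neq\varpi\in\calO_K$.

We work near a closed point $y$ of such a formal scheme. If $\varpi$ is a unit, the formal scheme is smooth, and we choose coordinates with $m=0$ and $\varpi=\pi_1$ instead. So we may assume $z_0(y)=0$. Absorb into $z_0$ the $z_i$ with $i\leq m$ that do not vanish at $y$, and a unit of $\calO_K$. Translate the remaining coordinates so that they are invertible at $y$. This gives a map as in Definition \ref{standard}. Shrink around $y$ so that the smooth schemes $\{z_i=0\}$ are connected. Finally, for each $f$ in a finite set of generators of $\ol R$, invert one of $f$ and $1+f$ that does not vanish at $y$.
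\end{proof}

The next lemma is well known (cf.\ \cite[Section 2]{Gub07}).

\begin{lemma}\label{units}
Let $A$ be standard, with a chart as above. Every unit of $A$ lies in $\pi_\delta z_1^{a_1}\cdots z_m^{a_m}R^\times$ for some $\delta\in\Gamma$ and $a_i\in\ZZ$. If $\pi_\delta z_0^{a_0}\cdots z_m^{a_m}\in R$ and $\min_ia_i=0$, then $\delta\geq0$.
\end{lemma}
\begin{proof}
Let $v_i$ be the valuation on $A$ attached to the minimal prime $(z_i)$ of $\ol R$ \cite[Proposition 2.4.4]{Ber90}. It is $\Gamma$-valued on $A^\times$, and $R=\{f: v_i(f)\geq0\text{ for all }i\}$. An element $f\in R$ has $v_i(f)>0$ exactly when its reduction lies in $(z_i)$. We have $v_i(z_i)=\gamma$ and $v_i(z_j)=0$ for $j\neq i$, which gives the second claim.

Let $f\in A^\times$. After multiplying by a monomial, we may assume $v_0(f)=0$ and $0\leq v_i(f)<\gamma$ for all $i$. Put $J=\{i:v_i(f)>0\}$ and $g=f^{-1}\prod_{i\in J}z_i$. Then $f,g\in R$. If $j\in J$, both reduce into $(z_j)$, so $z_j^2$ divides $\prod_{i\in J}z_i$ in $\ol R/(z_0)$. This is impossible at a common zero of $z_1,\ldots,z_m$, where they belong to a regular system of parameters. So $J$ is empty and $f\in R^\times$.
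\end{proof}

\subsection{Annuli and shrinking}

Fix a strongly noetherian Banach $F$-algebra $V$. For $Z$ smooth over $\Spa(V)$, put $\dR(Z)=R\Gamma(Z,\Omega^\bullet_{Z/V})$. Products of spaces are taken over $F$. Let $\DD$ be the open unit disc over $F$, and for $0<c\leq\infty$ let $\calA_c=\{0<v(x)<c\}\subset\DD$. We write $\DD^*=\calA_\infty$.

\begin{lemma}\label{annulus}
The natural maps
\[
\dR(Z)\to\dR(\DD\times Z),\qquad\dR(Z)\oplus\dR(Z)[-1]\cdot\dlog x\to\dR(\calA_c\times Z)
\]
are isomorphisms.
\end{lemma}
\begin{proof}
We may assume $Z$ is affinoid, and compute with global forms. These are series in $x$. The operator $x^n\dlog x\mapsto x^n/n$, for $n\neq0$, preserves convergence, because $|1/n|_p$ grows at most linearly and the range of radii is open. It is a homotopy between the identity and the projection onto the terms with $n=0$.
\end{proof}

Let $\frakY$ be an affine $p$-adic formal scheme, \'etale over $\Spf W\langle x_1,\ldots,x_d\rangle$, with generic fiber $Y$. Given $m\leq d$ and $J\subset\{1,\ldots,m\}$, put
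\[
Y^*=\{x_1\cdots x_m\neq0,\ v(x_j)>0\text{ for }j\in J\}\subset Y.
\]

\begin{lemma}\label{shrink}
Let $Z$ be smooth over $\Spa(V)$, and let $h\colon Z\to\RR_{>0}$ be continuous. Then restriction from $Y^*\times Z$ to the open subspace $\{v(x_1\cdots x_m)<h\}$ induces an isomorphism on $\dR$.
\end{lemma}
\begin{proof}
\emph{Step 1.} For $c\in(0,\infty]^m$ let $Y_c=\{v(x_i)<c_i\text{ for all }i\leq m\}\subset Y^*$. We claim that $\dR(Y^*\times Z)\to\dR(Y_c\times Z)$ is an isomorphism for every $Z$. It suffices to compare two tuples $c\leq c'$ that differ only in the $i$-th entry.

By \'etaleness, the $x_i$-adic completion of $\calO(\frakY)$ is $(\calO(\frakY)/x_i)[[x_i]]$, compatibly with all the coordinates. So the locus $v(x_i)>0$ in $Y_c$ is $Y'\times\calA_{c_i}$, where $Y'$ is the open subspace of $\{x_i=0\}$ cut out by the conditions on the other coordinates. The same holds for $c'$, with the same $Y'$. By Lemma \ref{annulus}, restriction from $Y'\times\calA_{c_i'}\times Z$ to $Y'\times\calA_{c_i}\times Z$ is an isomorphism on $\dR$. Now $Y_{c'}$ is covered by $Y_c$ and $Y'\times\calA_{c_i'}$, and these meet in $Y'\times\calA_{c_i}$. The claim follows from the Mayer--Vietoris sequence.

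\emph{Step 2.} For $c\in\RR_{>0}^m$ let $Z_c=\{h>\sum c_i\}\subset Z$. The open subspaces $Y^*\times Z_c$ cover $Y^*\times Z$, and the $Y_c\times Z_c$ cover $\{v(x_1\cdots x_m)<h\}$. On a finite intersection, the inclusion of the second covering into the first has the form $Y_{c'}\times Z'\subset Y^*\times Z'$. By Step 1, the two \v{C}ech complexes are isomorphic.
\end{proof}

\subsection{The total space and its fibers}

\begin{construction}\label{family}
Let $X$ be a standard affinoid with a chart. Choose positive elements $\gamma_1,\ldots,\gamma_r\in\Gamma$ and integers $n_j\geq0$ with $\gamma=\sum n_j\gamma_j$. Write $q^\gamma=\prod q_j^{n_j}$, and put
\[
E=W[q_1,\ldots,q_r,x_0,\ldots,x_m,x_{m+1}^{\pm1},\ldots,x_d^{\pm1}]/(x_0\cdots x_m-q^\gamma).
\]
The map $x_i\mapsto z_i$ makes $\ol R$ \'etale over $E/(p,q_1,\ldots,q_r)$. Let $\calR$ be its $(p,q_1,\ldots,q_r)$-adically complete \'etale lift over $E$. Let $\calX$ be the locus $q_1\cdots q_r\neq0$ in the generic fiber of $\Spf\calR$. It is a quasi-Stein space over $F$, smooth over $(\DD^*)^r$.

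For a period algebra $V$, let $X_V$ be the fiber of $\calX$ over the $V$-point $q_j=[\pi_{\gamma_j}^\flat]$. It is a smooth affinoid over $V$, with ring of functions $A_V=(\calR\hot_{W[[q]]}V_0)[1/p]$. By the uniqueness of \'etale lifts, $X_K=X$.
\end{construction}

We adjoin to the de Rham complex of $\calX$ polynomial variables $u_1,\ldots,u_r$ of degree zero, with $du_j=\dlog q_j$.

\begin{proposition}\label{fiber}
For every period algebra $V$, restriction to $X_V$ together with $u_j\mapsto0$ is a quasi-isomorphism
\[
(\Omega^\bullet(\calX)\hot V)[u_1,\ldots,u_r]\longrightarrow\Omega^\bullet_{A_V/V}.
\]
\end{proposition}
\begin{proof}
Put $Z=(\DD^*)^r\times\Spa(V)$. For $U$ smooth over $Z$, let $\dR(U)[u]$ be the colimit over $N$ of the cohomology of the part of $\Omega^\bullet_{U/V}[u]$ of degree at most $N$ in $u$. It satisfies descent for finite open coverings. Filtering by the degree in $u$, we see that a map over $Z$ which is an isomorphism on $\dR$ is also one on $\dR[u]$. As $\calX$ is quasi-Stein, the map in the statement is
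\[
\dR(\calX\times\Spa(V))[u]\to\dR(X_V).
\]

For $\emptyset\neq J\subset\{0,\ldots,m\}$ let $\calX_J=\{v(x_j)>0\text{ for }j\in J\}\subset\calX$. The $\calX_{\{j\}}$ cover $\calX$, since $v(x_0\cdots x_m)=v(q^\gamma)>0$. So it suffices to treat each $\calX_J$ together with its fiber. By symmetry, assume $0\in J$.

Let $\frakY$ be the \'etale lift of $\ol R/(z_0)$ over $W\langle x_1,\ldots,x_d\rangle$, and form $Y^*$ with respect to $J\setminus\{0\}$. By the uniqueness of \'etale lifts, the $x_0$-adic completion of $\calR$ is
\[
\calO(\frakY)[[q_1,\ldots,q_r,x_0]]/(x_0\cdots x_m-q^\gamma).
\]
Eliminating $x_0$ gives
\[
\calX_J\times\Spa(V)=\{v(x_1\cdots x_m)<v(q^\gamma)\}\subset Y^*\times Z.
\]
The fiber of $\calX_J$ is the subspace $\{v(x_1\cdots x_m)<v([\pi_\gamma^\flat])\}$ of $Y^*\times\Spa(V)$. Lemma \ref{shrink} applies to both, so we are reduced to the map
\[
\dR(Y^*\times Z)[u]\to\dR(Y^*\times\Spa(V)).
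\]
By Lemma \ref{annulus} and the filtration by degree in $u$, the source is $\dR(Y^*\times\Spa(V))\otimes_F\Omega^\bullet_{F[u]/F}$. The map is induced by the augmentation $\Omega^\bullet_{F[u]/F}\to F$, which is a quasi-isomorphism.
\end{proof}

\section{Hyodo--Kato cohomology}\label{sec HK}

The family $\calX$ depends on a chart. In this section we replace it by a functorial system of spaces over $F$, and pass to arbitrary rigid spaces by \'eh descent.

\subsection{Frames}

\begin{definition}
Let $X=\Spa(A)$ be standard. A \emph{frame} $\alpha=(\Lambda,S,P)$ of $A$ consists of
\begin{itemize}
\item a finitely generated subgroup $\Lambda\subset\Gamma$ and a finite subset $S\subset A^\times$;
\item a finitely generated submonoid $P$ of $L=\Lambda\oplus\ZZ^S$ that generates $L$ and satisfies $\ev(P)\subset R$.
\end{itemize}
Here we write $q^\delta$ and $x_s$ for the monomials given by $\delta\in\Lambda$ and $s\in S$, and $\ev\colon W[L]\to A$ is the $W$-algebra map with $\ev(q^\delta)=\pi_\delta$ and $\ev(x_s)=s$.
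\end{definition}

Frames form a directed set under inclusion. Let $I_\alpha$ be the kernel of $W[P]\to\ol R$. Let $U_\alpha$ be the part of the tube of $V(I_\alpha)$ that lies in the analytic torus over $F$ with character group $L$. Thus $U_\alpha$ is the increasing union over $n$ of the affinoids
\begin{equation}\label{exhaust}
\{|p^n|\leq|\ell|\leq1,\quad|f^n|\leq|p|\},
\end{equation}
where $\ell$ and $f$ run through finite sets of generators of $P$ and of $I_\alpha$. It is smooth and quasi-Stein, and $\ev$ defines a map $X\to U_\alpha$ over $F$.

\begin{construction}\label{complex}
Let $F[u_\Lambda]=\Sym_F(\Lambda\otimes F)$, and write $u_\delta$ for the image of $\delta\in\Lambda$. For a Banach $F$-space $V$, put
\[
C_\alpha(V)=(\Omega^\bullet(U_\alpha)\hot V)\otimes_FF[u_\Lambda],\qquad du_\delta=\dlog q^\delta,
\]
and $C(A;V)=\varinjlim_\alpha C_\alpha(V)$. A map $g\colon A\to A'$ of standard affinoid algebras sends $\alpha$ to the frame $\alpha'$ formed by $\Lambda$, $g(S)$ and the image of $P$. It sends $I_\alpha$ into $I_{\alpha'}$, and so induces $U_{\alpha'}\to U_\alpha$. Hence $C(-;V)$ is a presheaf of complexes on standard affinoids.
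\end{construction}

\begin{lemma}\label{adapted}
Fix a chart of $A$. The frames $\alpha$ with the following properties are cofinal.
\begin{enumerate}[label=\upshape{(\roman*)}]
\item The set $S$ contains $z_1,\ldots,z_d$. The group $\Lambda$ has a basis of positive elements $\gamma_1,\ldots,\gamma_r$ with $\gamma\in\sum\ZZ_{\geq0}\gamma_j$.
\item We have $W[P]=E[w_1^{\pm1},\ldots,w_l^{\pm1}]$, where $E$ is as in Construction \ref{family}, with $q_j=q^{\gamma_j}$ and $x_i=x_{z_i}$ for $i\geq1$. The map $W[P]\to\ol R$ is surjective.
\end{enumerate}
We call such frames \emph{adapted}. For them $U_\alpha\simeq\calX\times\DD^l$, compatibly with the functions in $E$, and the composite $X\to U_\alpha\to\calX$ identifies $X$ with the fiber $X_K$.
\end{lemma}
\begin{proof}
Start with any frame. Enlarge $S$ so that it contains $z_1,\ldots,z_d$ and units of $R$ generating $\ol R$. Enlarge $\Lambda$ so that it contains $\gamma$, and so that, by Lemma \ref{units}, each $s\in S\setminus\{z_1,\ldots,z_d\}$ lies in $\pi_\delta z_1^{a_1}\cdots z_m^{a_m}R^\times$ with $\delta\in\Lambda$. Let $w_1,\ldots,w_l$ be the corresponding monomials $x_s/(q^\delta x_1^{a_1}\cdots x_m^{a_m})$, and put $x_0=q^\gamma/(x_1\cdots x_m)$.

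Each generator of the original monoid is a product of $q^\delta x_0^{a_0}\cdots x_m^{a_m}$, with $\min a_i=0$, and a Laurent monomial in $x_{m+1},\ldots,x_d,w_1,\ldots,w_l$. By Lemma \ref{units}, $\delta\geq0$. We need a basis of positive elements of $\Lambda$ in which $\gamma$ and these finitely many $\delta$ have nonnegative coordinates. This is Perron's lemma, which can be seen as follows. Choose a complete unimodular fan in $\Hom(\Lambda,\RR)$ such that none of these elements changes sign on a cone. The inclusion $\Lambda\to\RR$ lies on no rational hyperplane, so it is interior to a maximal cone. Take the basis dual to the generators of that cone. The monoid generated by the $q_j$, by $x_0,\ldots,x_m$, and by $x_{m+1}^{\pm1},\ldots,x_d^{\pm1},w_1^{\pm1},\ldots,w_l^{\pm1}$ now gives an adapted frame containing the original one.

Let $Q$ be the $I_\alpha$-adic completion of $W[P]$. By \'etaleness, the identity of $\ol R$ lifts uniquely to an $E$-algebra map $\calR\to Q$. Choose $\widetilde w_j\in\calR^\times$ with the same image in $\ol R$ as $w_j$. Consider the continuous $E$-algebra maps
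\[
\calR[[\tau_1,\ldots,\tau_l]]\to Q,\quad\tau_j\mapsto w_j-\widetilde w_j,\qquad\qquad Q\to\calR[[\tau_1,\ldots,\tau_l]],\quad w_j\mapsto\widetilde w_j+\tau_j.
\]
One composite fixes $\calR$ by \'etaleness, hence also the $\tau_j$. The other fixes $E$ and the $w_j$. So they are inverse isomorphisms. The torus is the locus $q_1\cdots q_r\neq0$, and passing to generic fibers gives $U_\alpha\simeq\calX\times\DD^l$. Finally, $\ev$ induces a map $\calR\hot_{W[[q]]}\calO_K\to R$ of \'etale lifts of $\ol R$, which must be an isomorphism.
\end{proof}

By Lemma \ref{annulus} and Proposition \ref{fiber}, for an adapted frame and a period algebra $V$ we obtain quasi-isomorphisms
\begin{equation}\label{zigzag}
C_\alpha(V)\xleftarrow{\ \sim\ }(\Omega^\bullet(\calX)\hot V)[u_1,\ldots,u_r]\xrightarrow{\ \sim\ }\Omega^\bullet_{A_V/V}.
\end{equation}

\subsection{Comparison with the infinitesimal cohomology}

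By Lemma \ref{basis} and the comparison lemma \cite[III.4.1]{SGA4}, a presheaf on standard affinoids has an associated \'eh sheaf on all rigid spaces. Suppose that a presheaf of complexes in degrees $\geq0$ is naturally quasi-isomorphic to the restriction of a functor $G$ satisfying \'eh-hyperdescent. Then the \'eh cohomology of its sheafification on any $X$ is $G(X)$.

\begin{definition}
Let $\calH(V)$ be the termwise \'eh sheafification of $C(-;V)$. For a rigid space $X$ over $K$, put $R\Gamma_{\HK}(X;V)=R\Gamma(X_\eh,\calH(V))$.
\end{definition}

We use the following results of \cite{Guo21}.
\begin{enumerate}[label=(G\arabic*)]
\item If an affinoid $X$ is a locally closed subspace of a smooth space $Y$ over $\Sigma_e$, then $R\Gamma_{\inf}(X/\Sigma_e)$ is computed by the de Rham complex of the completion of $Y$ along $X$ (Theorems 4.1.1 and 4.2.2). The comparison is given by evaluating the de Rham complex of the infinitesimal site, so it is natural in $(X,Y)$ and in $e$.
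\item We have $R\Gamma_{\inf}(X/\Sigma)=R\varprojlim_eR\Gamma_{\inf}(X/\Sigma_e)$ (Theorem 7.2.3).
\item Each $R\Gamma_{\inf}(-/\Sigma_e)$ satisfies \'eh-hyperdescent (Theorem 6.2.5).
\item If $X$ is proper, each $\rmH^i_{\inf}(X/K)$ is finite-dimensional (Theorem 6.3.1).
\end{enumerate}

Let $X=\Spa(A)$ be standard. Consider the finite sets $S\subset A^\times$ for which $X\to\GG_{m,\Sigma_e}^S$ is an immersion, and let $D_{S,e}$ be the completion along $X$. If $\alpha$ is adapted, the fiber of $U_\alpha$ over $q^\delta=[\pi_\delta^\flat]\in\rmB_e$ is an open subspace of $\GG_{m,\Sigma_e}^S$, isomorphic to $X_{\rmB_e}\times\DD^l$. It contains $X$ as a closed subspace, by Lemma \ref{adapted}. So all large $S$ qualify. By (G1), the presheaf $A\mapsto\varinjlim_S\Omega^\bullet_{D_{S,e}}$ computes $R\Gamma_{\inf}(-/\Sigma_e)$.

The infinitesimal neighborhoods of $X$ in $\GG_{m,\Sigma_e}^S$ lie in the fiber of $U_\alpha$, since this fiber is open. So restriction of forms, with $q^\delta\mapsto[\pi_\delta^\flat]$ and $u_\delta\mapsto0$, gives a map of complexes
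\[
\iota\colon C_\alpha(\rmB_e)\longrightarrow\Omega^\bullet_{D_{S,e}}.
\]
It is $\rmB_e$-linear, and compatible with changes of $A$, $\alpha$ and $e$.

\begin{theorem}\label{HK}
For every rigid space $X$ over $K$, the map $\iota$ induces an isomorphism
\[
R\Gamma_{\HK}(X;\rmB_e)\simeq R\Gamma_{\inf}(X/\Sigma_e).
\]
\end{theorem}
\begin{proof}
By (G3), it suffices to show that $\iota$ is a quasi-isomorphism when $X$ is standard and $\alpha$ is adapted. Under \eqref{zigzag}, $\iota$ becomes the pullback of forms along $D_{S,e}\to X_{\rmB_e}\times\DD^l\to X_{\rmB_e}$. The projection is a morphism between two smooth spaces containing $X$, and $X_{\rmB_e}$ is its own completion along $X$. So the pullback is a quasi-isomorphism by (G1).
\end{proof}

\subsection{Torsion-freeness}\label{sub torsion}

The complex $\calH(V)$ depends only on the Banach space $V$, and not on a ring structure. This has the following consequence.

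\begin{theorem}\label{constancy}
Parts \textup{(i)} and \textup{(ii)} of Theorem \ref{main1} hold.
\end{theorem}
\begin{proof}
Continuous surjections of Banach $F$-spaces split, as one sees by lifting an orthonormal basis. Hence there are compatible continuous $F$-linear sections $s_e\colon K\to\rmB_e$. The maps
\[
K[\xi]/\xi^e\longrightarrow\rmB_e,\qquad\sum a_j\xi^j\longmapsto\sum s_e(a_j)\xi^j
\]
are continuous bijections, hence isomorphisms of Banach spaces. They are $F[\xi]$-linear and compatible in $e$. Applying the $F$-linear functor $\calH$, we get isomorphisms of complexes of sheaves $\calH(K)[\xi]/\xi^e\simeq\calH(\rmB_e)$. Theorem \ref{HK} and (G2) now give
\[
R\Gamma_{\inf}(X/\Sigma)\simeq R\varprojlim_eR\Gamma_{\inf}(X/K)[\xi]/\xi^e=\prod_{j\geq0}R\Gamma_{\inf}(X/K)\cdot\xi^j,
\]
which is (i).

Products of vector spaces are exact, so $\rmH^i_{\inf}(X/\Sigma)\simeq\rmH^i_{\inf}(X/K)[[\xi]]$ as an $F[[\xi]]$-module. Thus it is $\xi$-torsion-free and $\xi$-adically complete, with reduction $\rmH^i_{\inf}(X/K)$. Lift a $K$-basis of the reduction. This defines a map to $\rmH^i_{\inf}(X/\Sigma)$ from the completion of a free $\Bdr$-module. It is bijective on the graded pieces of the $\xi$-adic filtrations, hence bijective. This proves (ii).
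\end{proof}

\subsection{Frobenius and finiteness}

Let $\varphi$ be the $\sigma$-semilinear endomorphism of $W[L]$ that raises monomials to the $p$-th power. Since $\varphi(f)\equiv f^p\bmod p$ on $W[P]$, we have $\varphi^{-1}(U_\alpha)=U_\alpha$. Put $\varphi(u_\delta)=pu_\delta$. Then every continuous $\sigma$-semilinear map $V\to V'$ induces a map $\varphi\colon\calH(V)\to\calH(V')$. For $\lambda\in\Hom(\Gamma,\QQ)$, let $N_\lambda$ be the derivation of $F[u_\Lambda]$ with $N_\lambda(u_\delta)=\lambda(\delta)$. These operators act on $\calH(F)$, commute with each other, and satisfy $N_\lambda\varphi=p\varphi N_\lambda$.

\begin{proposition}\label{frob}
The map $\varphi\colon\calH(F)\to\calH(F)$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
Filtering by the degree in $u$, we reduce to showing that $\varphi$ is bijective on the de Rham cohomology of $U_\alpha$. Its linearization $U_\alpha\to\sigma^*U_\alpha$ is a torsor under $\Hom(L,\mu_p)$. After extending scalars to $F(\mu_p)$, it therefore suffices to show that this finite group acts trivially on the cohomology of $U_\alpha$.

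The group lies in the open polydisc $G=\{v(\ell-1)>0\text{ for }\ell\in L\}$ in the torus, and $G$ acts on $U_\alpha$. By Lemma \ref{annulus}, all sections of the projection $G\times U_\alpha\to U_\alpha$ induce the same map on cohomology. Composing them with the action map proves the claim.
\end{proof}

\begin{lemma}\label{frechet}
Let $M=\varinjlim_NM_N$ be the colimit of a sequence of complexes of Fr\'echet $F$-spaces. For a Banach $F$-space $V$ put $M(V)=\varinjlim_NM_N\hot V$. Then $\rmH^i(M)\otimes_FV\to\rmH^i(M(V))$ is injective. It is bijective if $\rmH^i(M)$ is finite-dimensional.
\end{lemma}
\begin{proof}
Injectivity follows by applying continuous linear forms $V\to F$. Suppose $\rmH^i(M)$ is finite-dimensional. For $N$ large, let $Z$ be the space of $i$-cocycles of $M_N$, and let $H\subset Z$ be a finite-dimensional subspace mapping onto $\rmH^i(M)$. Then $Z$ is the union, over $N'\geq N$, of the images of the Fr\'echet spaces
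\[
\{(z,h,y)\in Z\times H\times M_{N'}^{i-1}:z=h+dy\text{ in }M_{N'}^i\}.
\]
By Baire's theorem one of these images is not meagre. By the open mapping theorem, the corresponding map to $Z$ is surjective and open. So families tending to zero lift along it. Hence every cocycle of $M_N\hot V$ is cohomologous in $M_{N'}\hot V$ to an element of $H\otimes V$.
\end{proof}

\begin{proposition}\label{finite}
Let $X$ be proper. Then $\rmH^i_{\HK}(X)$ is finite-dimensional, and $\rmH^i_{\HK}(X)\otimes_FV\simeq\rmH^i_{\HK}(X;V)$ for every Banach space $V$. In particular $\rmH^i_{\HK}(X)\otimes_F\Bdr\simeq\rmH^i_{\inf}(X/\Sigma)$.
\end{proposition}
\begin{proof}
Extend $C(-;V)$ to finite disjoint unions of standard affinoids by taking products. As $X$ is quasi-compact and quasi-separated, the \'eh-hypercoverings $X_\bullet\to X$ by such unions are cofinal. By Verdier's theorem \cite[V.7.4.1]{SGA4}, $\rmH^i_{\HK}(X;V)$ is the filtered colimit over them of the groups $\rmH^i(\mathrm{Tot}\,C(X_\bullet;V))$.

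Fix $X_\bullet$, and a chart on each component of each $X_n$. By induction on $n$ we can choose arbitrarily large adapted frames $\alpha_n$ on the components of $X_n$, containing the images of $\alpha_{n-1}$ under all face maps. So $\mathrm{Tot}\,C(X_\bullet;V)$ is the filtered colimit of the complexes $M(V)=\mathrm{Tot}\,C_{\alpha_\bullet}(V)$. Bounding the degree in $u$ puts each of them in the form of Lemma \ref{frechet}.

By the proof of Theorem \ref{HK} and (G3), we have $\rmH^i(M(K))=\rmH^i_{\inf}(X/K)$, which is finite-dimensional by (G4). The lemma shows first that $\rmH^i(M)$ is finite-dimensional, and then that $\rmH^i(M)\otimes V=\rmH^i(M(V))$ for all $V$. Passing to the two colimits gives the formula for $\rmH^i_{\HK}(X;V)$. The case $V=K$ gives the finiteness. The last claim follows from Theorem \ref{HK} and (G2), by taking the limit over $e$.
\end{proof}

\section{Comparison with pro-\'etale cohomology}\label{sec proet}

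In this section we construct the period map, identify its source with a d\'ecalage, and finish the proofs of the main theorems.

\subsection{The period map}

For a period algebra $V$ and an affinoid perfectoid $T$ over $K$, put
\[
\VV(T)=\bigl(W(\calO^{\flat+}(T))\otimes_{\Ainf}V_0\bigr)^\wedge_p[1/p].
\]
This defines a $v$-sheaf with no higher cohomology on affinoid perfectoids (\cite[Proposition II.2.1]{FS21} for $\rmB_{[1,b]}$, and \cite[Section 8]{Sch17} with d\'evissage for $\rmB_e$). For $V=\rmB_e$ it is $\BBdrp/\xi^e$. Since \'eh-coverings are $v$-coverings, the functor $X\mapsto R\Gamma(X_\pe,\VV)$ satisfies \'eh-hyperdescent.

Let $X=\Spa(A)$ be standard, and let $S\subset A^\times$ be a finite set containing the coordinates $z_1,\ldots,z_d$ of some chart. Let $X_S\to X$ be the pro-\'etale $\ZZ_p(1)^S$-torsor of compatible $p$-power roots of the elements of $S$. It is affinoid perfectoid. For $S=\{z_1,\ldots,z_d\}$ this is recalled in Step 1 of the proof of Theorem \ref{local}, and the general case follows by almost purity. Let $\check C_S(V)$ be the \v{C}ech complex of $\VV$ for $X_S\to X$. It computes $R\Gamma(X_\pe,\VV)$.

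The following is a form of the van Est map.

\begin{construction}\label{period}
Let $\alpha=(\Lambda,S,P)$ be a frame with $S$ as above. On the $(n+1)$-fold fiber product of $X_S$ over $X$, each $s\in S$ has $n+1$ systems of roots $s_0^\flat,\ldots,s_n^\flat$. Write $s_j^\flat=\epsilon^{a_{s,j}}s_0^\flat$, for continuous $\ZZ_p$-valued functions $a_{s,j}$. Define a $W$-algebra map $\psi_n$ on $W[L]$ by
\[
\psi_n(q^\delta)=[\pi_\delta^\flat],\qquad\psi_n(x_s)=[s_0^\flat]\exp\Bigl(t\sum_{j=1}^na_{s,j}y_j\Bigr).
\]
By \eqref{small t}, it takes values in the Banach ring of power series in $y_1,\ldots,y_n$ over $\check C^n_S(V)$ that converge on a fixed polydisc of radius greater than one. We take the radius so close to one that the exponentials are congruent to $1$ modulo topologically nilpotent elements.

At $y=0$, the map $\psi_n$ sends $W[P]$ into $W(\calO^{\flat+})$ and lifts $\ev$. Since $\ev(I_\alpha)\subset\frakm R$, it sends $I_\alpha$ to topologically nilpotent elements. Hence, on the whole polydisc, $P$ goes to power-bounded units and $I_\alpha$ to topologically nilpotent elements. By \eqref{exhaust}, $\psi_n$ extends continuously to $\calO(U_\alpha)\hot V$. We extend it to forms, and let it kill the $u_\delta$. For $\omega\in C^n_\alpha(V)$, put
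\[
\per(\omega)=\int_{\Delta^n}\psi_n(\omega)\in\check C_S^n(V).
\]
Here the integral over the standard simplex is taken termwise, using $\int_{\Delta^n}y^a\,dy=a!/(|a|+n)!$. The $p$-adic size of these numbers grows polynomially in $|a|$, so the sum converges.
\end{construction}

In barycentric coordinates $\psi_n(x_s)$ is $\prod_{j=0}^n[s_j^\flat]^{y_j}$. So the $\psi_n$ are compatible with face maps, and $\per$ is a map of complexes by Stokes' formula. It is functorial in $A$, $\alpha$ and $V$. It commutes with $\varphi$, because $\varphi(t)=pt$. Since $\psi_n(\dlog q^\delta)=0$ and $\psi_n(\dlog x_s)=t\sum_ja_{s,j}dy_j$, we have
\begin{equation}\label{divisible}
\per(C_\alpha^n(V))\subset t^n\check C_S^n(V).
\end{equation}

Suppose $V=\rmB_e$ and $S$ is large. Modulo $\xi$, the map $\psi_n$ factors through $A$. So it sends the ideal of $X$ to a nilpotent ideal, and extends to $D_{S,e}$. The same integral therefore defines $\per\colon\Omega^\bullet_{D_{S,e}}\to\check C_S(\rmB_e)$, whose composite with $\iota$ is the map above. Taking the limit over $e$, we obtain
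\[
\per\colon\Omega^\bullet_{D_S}:=\varprojlim_e\Omega^\bullet_{D_{S,e}}\longrightarrow\check C_S(\Bdr):=\varprojlim_e\check C_S(\rmB_e),
\]
which again satisfies \eqref{divisible}. The transition maps on both sides are surjective. So the colimit over $S$, followed by \'eh sheafification, gives for every rigid space $X$ the period map
\[
\per\colon R\Gamma_{\inf}(X/\Sigma)\longrightarrow R\Gamma(X_\pe,\BBdrp).
\]

\subsection{Affinoid case}

For a complex $C$ of $t$-torsion-free modules in degrees $\geq0$, let $\eta_tC\subset C$ be the subcomplex with terms $\{x\in t^nC^n:dx\in t^{n+1}C^{n+1}\}$. We have $\rmH^n(\eta_tC)\simeq\rmH^n(C)/\rmH^n(C)[t]$ \cite[Lemma 6.4]{BMS}, so $\eta_t$ preserves quasi-isomorphisms. The complexes $\check C_S(\Bdr)$ and $\check C_S(\rmB_{[1,b]})$ are $t$-torsion-free. Indeed, in both cases $t$ is a unit times a finite product of elements $\varphi^{-j}(\xi)$, and these are nonzero-divisors (\cite[Section 6]{Sch13}, \cite[Proposition II.1.4]{FS21}).

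\begin{theorem}\label{local}
Let $X$ be standard and let $\alpha$ be adapted. Then $\per$ induces quasi-isomorphisms
\[
C_\alpha(\rmB_{[1,b]})\longrightarrow\eta_t\check C_S(\rmB_{[1,b]}),\qquad\Omega^\bullet_{D_S}\longrightarrow\eta_t\check C_S(\Bdr).
\]
\end{theorem}

The computation follows the pattern of \cite[Sections 9 and 12]{BMS} and \cite[Section 3]{CK19}.

\begin{proof}
\emph{Step 1: the toric tower.} Let $X_\infty$ be the covering for $S=\{z_1,\ldots,z_d\}$, with \v{C}ech complex $\check C_\infty(V)$. Let $g_1,\ldots,g_d$ be the generators of its Galois group, with $g_iz_i^\flat=\epsilon z_i^\flat$. Put
\[
E_0=\Ainf[x_0,\ldots,x_m,x_{m+1}^{\pm1},\ldots,x_d^{\pm1}]/(x_0\cdots x_m-[\pi_\gamma^\flat]).
\]
Let $E_\infty$ be obtained by adjoining compatible $p$-power roots of the $x_i$, subject to $(x_0\cdots x_m)^{1/p^n}=[\pi^\flat_{\gamma/p^n}]$. The ring $R_{\inf}=\calR\hot_{W[[q]]}\Ainf$ is $(p,\xi)$-completely \'etale over $E_0$.

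At each finite level, the base change of $R$ is again semistable, hence is the ring of power-bounded elements of its generic fiber. So $\calO^+(X_\infty)$ is the $p$-completion of $R\otimes_{E_0}E_\infty$. This ring is perfectoid, because $E_\infty/p$ is perfect. By \'etaleness, $x_i^{1/p^n}\mapsto[(z_i^\flat)^{1/p^n}]$ extends to a map
\[
R_{\inf}\hot_{E_0}E_\infty\longrightarrow W(\calO^{\flat+}(X_\infty)).
\]
It is an isomorphism modulo $\xi$, and therefore an isomorphism.

The ring $E_\infty$ is free over $\Ainf$ on the monomials $x^a$ with $\min(a_0,\ldots,a_m)=0$. Give $x^a$ the weight
\[
\kappa=(a_1-a_0,\ldots,a_m-a_0,a_{m+1},\ldots,a_d)\in\ZZ[1/p]^d,
\]
so that $g_i$ multiplies it by $[\epsilon^{\kappa_i}]$. The classes $\chi\in(\ZZ[1/p]/\ZZ)^d$ of the weights give a decomposition $E_\infty=\bigoplus_\chi E_\chi$ into $E_0$-modules, in which $\chi=0$ contributes $E_0$. For a period algebra $V$, let $M_\chi$ be the $p$-completion of $R_{\inf}\otimes_{E_0}E_\chi\otimes_{\Ainf}V_0$. Then
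\[
\VV(X_\infty)=A_V\oplus A_V',\qquad A_V=M_0[1/p],\qquad A'_V=\Bigl(\bigoplus_{\chi\neq0}M_\chi\Bigr)^\wedge_p[1/p].
\]

Let $\partial_i$ be the derivation that multiplies a monomial of weight $\kappa$ by $\kappa_i$. It extends to $R_{\inf}$, and $\partial_1,\ldots,\partial_d$ are dual to $\dlog x_1,\ldots,\dlog x_d$. By \eqref{small t}, the ring maps $g_i$ and $\exp(t\partial_i)$ on $M_0$ agree modulo $p$. They also agree on $E_0$, so they are equal by \'etaleness. More generally, let $a\in\ZZ[1/p]$ represent $\chi_i$. Then $\partial_i-a$ preserves $M_\chi$, and on this module
\begin{equation}\label{action}
g_i=[\epsilon^a]\exp(t(\partial_i-a)).
\end{equation}
We write $h(z)=(\exp(z)-1)/z=\sum z^n/(n+1)!$. Since $p^n/(n+1)!\in\ZZ_p$, \eqref{small t} shows that $h(t(\partial_i-a))$ is an automorphism of $M_\chi$.

\emph{Step 2: the nonzero classes.} Write $\Kos$ for the Koszul complex of $g_1-1,\ldots,g_d-1$. For $\chi\neq0$, choose $i$ with $\chi_i\neq0$ and a representative $a$. Then $[\epsilon^a]-1$ divides $\varphi^{-1}(\mu)$ in $\Ainf$, so $\mu/([\epsilon^a]-1)\in\xi\Ainf$. Multiplying by the series $t/\mu$ gives an element $\beta\in pV_0$ with $t=([\epsilon^a]-1)\beta$. By \eqref{action},
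\[
g_i-1=([\epsilon^a]-1)\,\Phi,\qquad\Phi=1+[\epsilon^a]\beta\,(\partial_i-a)\,h(t(\partial_i-a)).
\]
The operator $\Phi$ is congruent to $1$ modulo $p$, so it is invertible on $M_\chi$. Thus $t=(g_i-1)\beta\Phi^{-1}$, and $\beta\Phi^{-1}$ commutes with all the $g_j$. So multiplication by $t$ is null-homotopic on $\Kos(M_\chi)$. These homotopies are integral, so they sum to a null-homotopy of $t$ on $\Kos(A'_V)$. For $V=\rmB_e$ they are compatible in $e$.

\emph{Step 3: the zero class.} On $\calR$, the map $\psi_n$ is given by
\[
f\longmapsto\exp\Bigl(t\sum_{i,j}a_{z_i,j}\,y_j\,\partial_i\Bigr)f.
\]
Indeed, on the unit polydisc these are two ring maps that agree on $E$ and modulo $p$. It follows that, under \eqref{zigzag}, $\per$ becomes a composite
\[
\Omega^\bullet_{A_V/V}\longrightarrow\check C_\infty(V)\xrightarrow{\ \sim\ }\check C_S(V),
\]
whose first arrow is given by the same integrals.

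The complex $\check C_\infty(V)$ is that of continuous homogeneous cochains of $\ZZ_p^d$ with values in $\VV(X_\infty)$. The cubical chain complex of $\RR^d$ is the Koszul resolution of $\ZZ$ over $\ZZ[\ZZ^d]$. So evaluation on the standard triangulations of the unit cubes is a quasi-isomorphism $\check C_\infty(V)\to\Kos(\VV(X_\infty))$ (cf.\ \cite[Lemma 7.3]{BMS}). Its composite with the first arrow is integration over cubes. For $J\subset\{1,\ldots,d\}$, it sends $f\bigwedge_{j\in J}\dlog x_j$ to the element
\[
t^{|J|}\int_{[0,1]^J}\exp\Bigl(t\sum_{j\in J}y_j\partial_j\Bigr)f\,dy=t^{|J|}\prod_{j\in J}h(t\partial_j)f
\]
in the component of $\Kos(A_V)$ indexed by $J$.

\emph{Step 4: conclusion.} Let $V=\rmB_{[1,b]}$. The differentials of $\Kos(A_V)$ are divisible by $t$, so $\eta_t\Kos(A_V)$ has terms $t^n\Kos^n(A_V)$. The operators $h(t\partial_j)$ are invertible. So Step 3 gives an isomorphism of complexes $\Omega^\bullet_{A_V/V}\simeq\eta_t\Kos(A_V)$. By Step 2, $\eta_t\Kos(A'_V)$ is acyclic. This proves the first claim.

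For the second, take the limit over $e$ of Steps 1--3 for $V=\rmB_e$, noting that all transition maps are surjective. The same argument shows that $\varprojlim_e\Omega^\bullet_{A_{\rmB_e}/\rmB_e}\to\eta_t\check C_S(\Bdr)$ is a quasi-isomorphism. This map factors through $\Omega^\bullet_{D_S}$, and the map to $\Omega^\bullet_{D_S}$ is a quasi-isomorphism by the proof of Theorem \ref{HK}.
\end{proof}

\subsection{Global results}\label{sub global}

Let $V$ be $\rmB_{[1,b]}$ or $\Bdr$, and let $\calC$ be the \'eh sheafification of $A\mapsto\varinjlim_S\check C_S(V)$. It is a complex of $t$-torsion-free sheaves in degrees $\geq0$, and $R\Gamma(X_\eh,\calC)=R\Gamma(X_\pe,\VV)$. The functor $\eta_t$ commutes with filtered colimits and with sheafification. So Theorem \ref{local} identifies the period map on any $X$ with
\[
\rmH^i(X_\eh,\eta_t\calC)\longrightarrow\rmH^i(X_\eh,\calC).
\]

Put $\calC_l=\eta_t\calC+t^l\calC$ for $l\geq0$. This subcomplex agrees with $\eta_t\calC$ in degrees less than $l$, and with $t^l\calC$ in degrees at least $l$. It follows that
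\begin{equation}\label{graded}
\rmH^i(X_\eh,\eta_t\calC)=\rmH^i(X_\eh,\calC_{i+1}),\qquad\calC_l/\calC_{l+1}\simeq\tau^{>l}(\calC/t).
\end{equation}
Since $\calC/\calC_{i+1}$ is killed by $t^{i+1}$, so are the kernel and the cokernel of the period map in degree $i$.

\begin{theorem}\label{proet}
For every rigid space $X$ over $K$, the map $\per\colon\rmH^i_{\inf}(X/\Sigma)\to\rmH^i(X_\pe,\BBdrp)$ is injective, and its cokernel is killed by $\xi^{\min(i,\dim X)}$.
\end{theorem}
\begin{proof}
Take $V=\Bdr$, where $t$ and $\xi$ generate the same ideal. The kernel is torsion, so it vanishes by Theorem \ref{constancy}.

The complex $\calC/t$ computes the pro-\'etale cohomology of $\widehat\calO$. On smooth spaces, the $j$-th direct image of $\widehat\calO$ on the \'etale site is $\Omega^j(-j)$ \cite[Proposition 3.23]{Sch13b}. So the $j$-th cohomology sheaf of $\calC/t$ is isomorphic to the \'eh sheafification $\Omega^j_\eh$ of $\Omega^j$. By \cite[Section 6]{Guo19}, $R\Gamma(X_\eh,\Omega_\eh^j)=0$ for $j>\dim X$. Hence $\rmH^i(X_\eh,\tau^{>l}(\calC/t))$ vanishes for $l\geq\dim X$. It also vanishes for $l\geq i$, for degree reasons.

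Now let $l=\min(i,\dim X)$. By \eqref{graded}, the map $\rmH^i(X_\eh,\eta_t\calC)\to\rmH^i(X_\eh,\calC_l)$ is surjective. Multiplication by $t^l$ on $\calC$ factors through $\calC_l$, so $t^l$ kills the cokernel.
\end{proof}

\begin{example}\label{optimal}
Let $1\leq i\leq2d$ and $l=\min(i,d)$. Let $\TT$ be the affinoid unit circle, and put $X=(\mathbb{P}^1)^{i-l}\times\TT^{d-i+l}$. The form $\dlog x_1\wedge\cdots\wedge\dlog x_l$ defines a class in $\rmH^l_{\inf}(\TT^d/\Sigma)$, whose period is divisible by $t^l$ by \eqref{divisible}. Cover each $\mathbb{P}^1$ by two discs meeting in $\TT$, and apply the $i-l$ Mayer--Vietoris boundary maps. We get a class $\omega\in\rmH^i_{\inf}(X/\Sigma)$ with $\per(\omega)=t^ly$ for some $y$.

Modulo $\xi$, the class $\omega$ is up to sign the product of the fundamental classes of the lines and a nonzero logarithmic class on the torus. So it is nonzero modulo $\xi$. If $t^{l-1}y=\per(\omega')$, then $\omega=t\omega'$ by injectivity, a contradiction. Thus the cokernel is not killed by $\xi^{l-1}$.
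\end{example}

\begin{theorem}\label{semistable}
Part \textup{(iv)} of Theorem \ref{main2} holds.
\end{theorem}
\begin{proof}
Let $X$ be proper. We first recall that for every period algebra $V$,
\begin{equation}\label{primitive}
\rmH^i_\et(X,\QQ_p)\otimes_{\QQ_p}V\simeq\rmH^i(X_\pe,\VV).
\end{equation}
By \cite[Theorem 3.17]{Sch13b}, the complex $R\Gamma_\et(X,\mathbb{F}_p)$ is perfect, and
\[
R\Gamma_\et(X,\mathbb{F}_p)\otimes_{\mathbb{F}_p}M\to R\Gamma(X_\pe,\calO^+/p\otimes_{\calO_K/p}M)
\]
is an almost isomorphism for $M=\calO_K/p$. The same then holds for $M=\calO_K/a$ with $a$ dividing $p$, as this module has a right resolution by copies of $\calO_K/p$. By finite sums and filtered colimits it holds for all $M$, in particular for $V_0/p$. By d\'evissage, the cohomology of the cone of
\[
R\Gamma_\et(X,\ZZ_p)\otimes^L_{\ZZ_p}V_0/p^n\to R\Gamma(X_\pe,\mathbb{A}_{\inf}\otimes_{\Ainf}V_0/p^n)
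\]
is killed by $[\pi_\delta^\flat]$ for all $\delta>0$. This persists in the limit over $n$. Inverting $p$ makes $[\pi_\delta^\flat]$ invertible, and gives \eqref{primitive}.

By Proposition \ref{finite} and \eqref{primitive}, the period maps for $V=\rmB_{[1,b]}$ take the form
\[
\rho_b\colon\rmH^i_{\HK}(X)\otimes_F\rmB_{[1,b]}\longrightarrow\rmH^i_\et(X,\QQ_p)\otimes_{\QQ_p}\rmB_{[1,b]}.
\]
Their kernels and cokernels are killed by $t^{i+1}$. So each $\rho_b$ is injective, and $t^{i+1}\rho_b^{-1}$ is defined over $\rmB_{[1,b]}$. The $\rho_b$ are compatible with changes of $b$, hence so are the $t^{i+1}\rho_b^{-1}$. The limit $\rho$ of the $\rho_b$ is therefore an isomorphism after inverting $t$. It is $\varphi$-equivariant, because Construction \ref{period} is.

Finally, that construction is functorial in $V$ and compatible with $\iota$. So the base change of $\rho$ to $\rmB_e$ is the period map on $\rmH^i_{\inf}(X/\Sigma_e)$. Taking the limit over $e$, we see that its base change to $\Bdr$ is $\per$.
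\end{proof}

\end{document}
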